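\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\T}{\mathsf T}
\renewcommand{\S}{\mathsf S}
\newcommand{\G}{\mathsf G}
\newcommand{\Lop}{\mathsf L}
\newcommand{\B}{\mathsf B}
\newcommand{\Rop}{\mathsf R}
\newcommand{\Q}{\mathsf Q}
\newcommand{\Pg}{\mathsf P}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\trel}{t_{\mathrm{rel}}}

\title{Microcanonical Langevin dynamics:\\ convexity, hypocoercivity and ballistic rates in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
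\maketitle

\begin{abstract}
Microcanonical, or isokinetic, Langevin dynamics samples a measure $e^{-V}dx$ with a velocity of constant length. We determine its optimal relaxation time for every smooth log-concave target. If $m$ is the spectral gap of the target and $\gamma$ the intensity of the noise, then the $\mathrm L^2$ distance to equilibrium decays at least at the rate $\gamma\,m/(11\,m+2\,\gamma^2)$, with prefactor $3/2$, in any dimension $d\ge2$. No upper bound on the derivatives of $V$ is needed. The best relaxation time is therefore of order $1/\sqrt m$, with universal constants, as for kinetic Langevin dynamics. The proof uses a twisted entropy whose cross term is built on conformal multiples of gradients. Far from equilibrium the decay can be made faster. Under a logarithmic Sobolev inequality with constant $\rho$, a decreasing noise intensity reduces an initial $\chi^2$-divergence $e^s$ to order one in a time of order $\sqrt{s/\rho}$. When the noise is a refreshment of the velocity, every choice of the intensity requires a time at least of order $\sqrt{s/m}$.
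\end{abstract}

\section{Introduction}\label{Sec:Intro}

A \emph{log-concave target} is a probability measure $d\pi=e^{-V}dx$ on $\R^d$ with a convex potential $V$. In all that follows, $d\ge2$ and $V$ is of class $C^\infty$. No estimate depends on this regularity. We set
\[
\partial_i^*:=-\partial_i+\partial_iV\,,\qquad\nabla^*X:=\sum_{i=1}^d\partial_i^*X_i\,,\qquad\Lop:=\nabla^*\nabla=-\Delta+\nabla V\cdot\nabla\,.
\]
The operator $\Lop$ is self-adjoint on $\mathrm L^2(\pi)$. Its \emph{spectral gap} $m$ is the best constant in the Poincar\'e inequality
\[
m\int_{\R^d}g^2\,d\pi\le\int_{\R^d}|\nabla g|^2\,d\pi\quad\mbox{if}\quad\int_{\R^d}g\,d\pi=0\,,
\]
and it is positive for any log-concave target~\cite{Bobkov}. The overdamped Langevin semigroup $e^{-t\Lop}$ relaxes on the diffusive time scale $1/m$. With a Gaussian velocity and a suitable friction, this time is reduced to the \emph{ballistic} scale $1/\sqrt m$, independently of the dimension~\cite{CLW}.

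\medskip This paper is about dynamics in which the length of the velocity is frozen. Let $\Sph:=\{v\in\R^d:|v|^2=d\}$, let $\sigma$ be the uniform probability measure on $\Sph$, and let $\mu:=\pi\otimes\sigma$. With this radius each component of $v$ has variance one, so that our time unit is the same as for Gaussian velocities. The \emph{isokinetic flow}
\[
\dot x=v\,,\qquad\dot v=-\frac d{d-1}\left(\nabla V-\frac{v\cdot\nabla V}d\,v\right)
\]
preserves $\mu$. Its generator is the transport operator
\[
\T:=v\cdot\nabla_x-\frac d{d-1}\,\nabla V\cdot\nabla_\Sph\,.
\]
Let $\Pi$ denote the average with respect to $\sigma$. We randomize the direction of $v$ with one of the two operators
\[
\S=\frac d{d-1}\,\Delta_\Sph\quad\mbox{(\emph{diffusion})}\qquad\mbox{or}\qquad\S=\Pi-\mathrm{Id}\quad\mbox{(\emph{refreshment})}\,.
\]
The first one defines microcanonical Langevin Monte Carlo~\cite{RS}. The second one defines microcanonical Hamiltonian Monte Carlo~\cite{RDSS}, with the direction resampled at Poisson times. In both cases the density $F$ of the process with respect to $\mu$ solves
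\begin{equation}\label{Eqn}
\frac{\partial F}{\partial t}+\T F=\gamma\,\S F\,,
\end{equation}
where $\gamma>0$ is the intensity of the noise. We denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ the norm and the scalar product of $\mathrm L^2(\mu)$, also for vector fields and for functions of $x$ alone. The \emph{relaxation time} $\trel(\gamma)$ is the first time at which $\|F(t)-1\|\le\frac12\,\|F(0)-1\|$ for all initial data in $\mathrm L^2(\mu)$ of mass one.

The question is whether~\eqref{Eqn} is ballistic too, uniformly in the dimension and in the target. The difficulty is that the projection of the force couples all directions. A stiff direction of $V$ modulates the velocity along the soft ones, and in the usual hypocoercive estimates this produces a term of size $|\nabla V|/(d-1)$ that convexity does not control. Our main result shows that this coupling costs nothing.

\begin{theorem}\label{Thm:Main}
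Assume that $V$ is convex and let $\gamma>0$. For both choices of $\S$, any solution of~\eqref{Eqn} with an initial datum $F_0\in\mathrm L^2(\mu)$ of mass one satisfies
\begin{equation}\label{Decay}
\|F(t)-1\|\le\frac32\,\exp\left(-\frac{\gamma\,m\,t}{11\,m+2\,\gamma^2}\right)\|F_0-1\|\quad\forall\,t\ge0\,.
\end{equation}
The relaxation time is such that
\begin{equation}\label{Trel}
\max\left\{\frac1{2\sqrt m}\,,\,\frac\gamma{2\,m}\right\}\le\trel(\gamma)\le\frac{13}\gamma+\frac{3\,\gamma}m\,.
\end{equation}
If $V$ is invariant under a nontrivial one-parameter group of rotations, we also have $\trel(\gamma)\ge(\log2)/\gamma$.
\end{theorem}

Hence, for \emph{every} log-concave target,
\[
\frac1{2\sqrt m}\le\inf_{\gamma>0}\trel(\gamma)\le\frac{13}{\sqrt m}\,,
\]
and the upper bound holds with $\gamma=2\sqrt m$. For an isotropic target, the estimate $m\ge c/\log d$ of~\cite{Klartag} gives a relaxation time $O(\sqrt{\log d})$. An extension to non-convex potentials is stated in Corollary~\ref{Cor:Pert}.

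The method relies on the \emph{twisted entropy}
\[
\tfrac12\,\|f\|^2+\varepsilon\,\langle f,v\cdot X\rangle\quad\mbox{where}\quad f=F-1\quad\mbox{and}\quad\nabla^*X=\Pi f\,.
\]
The classical solution of this divergence equation is a gradient. We choose instead
\begin{equation}\label{Conformal}
X=w\,\nabla g\qquad\mbox{with}\qquad w:=e^{-V/(d-1)}\,,
\end{equation}
which cancels the term in $|\nabla V|$ exactly. The weight $w$ is not bounded away from zero, so a new argument is needed to control the time derivative of $X$. The key estimate is Lemma~\ref{Lem:Angle}: for a convex potential, the fields~\eqref{Conformal} make an angle of at most $30$ degrees with the gradients.

\medskip If $\|F_0\|^2=e^s$ is large, then~\eqref{Decay} gives a time of order $s/\sqrt m$ to reach equilibrium. Our second result shows that one can do better by changing the twist and the noise during the evolution. A \emph{schedule} is a positive function $t\mapsto\gamma(t)$, piecewise constant with finitely many jumps. We say that $\pi$ satisfies a logarithmic Sobolev inequality with constant $\rho>0$ if
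\begin{equation}\label{LSI}
\int_{\R^d}g^2\,\log\frac{g^2}{\|g\|^2}\,d\pi\le\frac2\rho\int_{\R^d}|\nabla g|^2\,d\pi\quad\forall\,g\in\mathrm H^1(\pi)\,.
\end{equation}
This implies $m\ge\rho$, and it holds if $\Hess V\ge\rho\,\mathrm{Id}$: see~\cite{BGL}.

\begin{theorem}\label{Thm:Far}
Assume that $V$ is convex. Let $s\ge2$ and let $\mathcal D_s$ be the set of the probability densities $F_0$ such that $\|F_0\|^2\le e^s$.
\begin{enumerate}
\item[(i)] Assume~\eqref{LSI}. There is an explicit schedule, which depends only on $s$, $\rho$ and $m$, with the following property. For both choices of $\S$, any $F_0\in\mathcal D_s$ and any $\delta\in(0,1)$,
\[
\|F(t)-1\|\le\delta\quad\mbox{if}\quad t\ge39\,\sqrt{\frac s\rho}+\frac{10}{\sqrt m}\left(14+\log\frac1\delta\right).
\]
\item[(ii)] Let $\S=\Pi-\mathrm{Id}$ and take any schedule. If $\|F(t)-1\|\le1/6$ for all $F_0\in\mathcal D_s$, then $t\ge\sqrt{s/(6\,m)}$.
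\end{enumerate}
\end{theorem}

With refreshment, the optimal time is thus of order $\sqrt{s/m}$ whenever $\rho$ and $m$ are comparable. With diffusion, we prove the optimality of $\sqrt s$ only in fixed dimension: see Section~\ref{Sec:Conclusion}.

\medskip We end this introduction with some references. The isokinetic flow comes from molecular dynamics~\cite{EHFML,MMT}. It is a time change of the geodesic flow of the metric $w^2\,dx^2$: see~\cite{DM}. It was proposed as a general sampling method in~\cite{VSG,RDSS}. Robnik and Seljak~\cite{RS} introduced the diffusive version, proved its ergodicity and obtained exponential convergence for smooth convex potentials.

The same equation is known in kinetic theory as the fibre lay-down model. Exponential decay in $\mathrm L^2$ was proved by Dolbeault, Klar, Mouhot and Schmeiser~\cite{DKMS} for $d=2$, and by Grothaus and Stilgenbauer~\cite{GS} for any $d$. These are the closest earlier results. They assume a bound of the form $|\Hess V|\le C\,(1+|\nabla V|)$, and their rates depend on $C$. As far as we know, neither a ballistic rate nor a rate which is uniform over log-concave targets with a given spectral gap has been obtained for~\eqref{Eqn}.

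Twisted $\mathrm L^2$ functionals are due to H\'erau~\cite{Herau} and to Dolbeault, Mouhot and Schmeiser~\cite{DMS}. We refer to~\cite{Villani} for the general theory of hypocoercivity. For Gaussian velocities, the rate $\sqrt m$ was established in~\cite{CLW,LW} by the space-time method of~\cite{AAMN}, and it was recovered with a twisted $\mathrm L^2$ functional in~\cite{FLL}. Entropic versions have been obtained recently in~\cite{Lu,LiLu,MW}. Eberle and L\"orler~\cite{EL} showed that no second order lift of the overdamped diffusion does better than $\sqrt m$, and the bound $\trel\ge1/(2\sqrt m)$ is an instance of their principle.

The proof of Theorem~\ref{Thm:Far}\,(i) splits the density into low and high frequencies in the manner of Nash~\cite{Nash}. See~\cite{Wang} for the link between this splitting and~\eqref{LSI}, and~\cite{BDMMS} for Nash's inequality in hypocoercivity. Time-dependent twists were used in~\cite{DL} to obtain a faster decay away from equilibrium. The Bochner identities of Section~\ref{Sec:Div} are classical for Witten Laplacians~\cite{Helffer}. What is new here is the choice~\eqref{Conformal} and the two estimates, Lemmas~\ref{Lem:Bochner} and~\ref{Lem:Angle}, which make it usable.

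\section{A divergence equation for log-concave measures}\label{Sec:Div}

In this section we construct a right inverse of $\nabla^*$ which is adapted to $\T$. We denote by $\mathrm L^2_0(\pi)$ the space of the functions with zero average, and by $\Pg$ the orthogonal projection of $\mathrm L^2(\pi;\R^d)$ onto the closure of $\{\nabla g:g\in C_c^\infty(\R^d)\}$. The functions $\chi_R(x)=\chi(x/R)$ are smooth cut-offs, with $\chi$ compactly supported and equal to $1$ near the origin.

\subsection{Transport of spherical harmonics of degree one}

For a matrix $M$, let $M^\circ$ be the traceless part of its symmetric part and $|M|$ its Hilbert--Schmidt norm. The second and fourth moments of $\sigma$ give
\begin{equation}\label{Moments}
\int_\Sph(v\cdot X)^2\,d\sigma=|X|^2\,,\qquad\int_\Sph(v\cdot M^\circ v)^2\,d\sigma=\frac{2\,d}{d+2}\,|M^\circ|^2\,.
\end{equation}
Let $\mathcal H_2\subset\mathrm L^2(\mu)$ be the space of the functions $v\cdot M(x)^\circ\,v$. It is orthogonal to the functions of $x$ and to the functions $v\cdot X(x)$. The \emph{flux} of $f$ is $j:=\Pi(v\,f)$.

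\begin{lemma}\label{Lem:Transport}
For any $f\in C_c^\infty(\R^d\times\Sph)$, we have $\Pi\,\T f=-\nabla^*j$. For any smooth vector field $X$,
\begin{equation}\label{Transport}
\T(v\cdot X)=-\nabla^*X+v\cdot(\mathsf DX)^\circ\,v\quad\mbox{where}\quad\mathsf DX:=\nabla X+\frac{X\otimes\nabla V}{d-1}\,.
\end{equation}
If $X=w\,\nabla g$, then $\mathsf DX=w\,\Hess g$.
\end{lemma}

\begin{proof}
The operator $\T$ is antisymmetric, so that $\langle\T f,g\rangle=-\langle j,\nabla g\rangle$ for any function $g$ of $x$. This is the first identity. Since $\nabla_\Sph(v\cdot X)=X-(v\cdot X)\,v/d$, we have
\[
\T(v\cdot X)=v\cdot\mathsf DX\,v-\frac d{d-1}\,\nabla V\cdot X\,.
\]
On $\Sph$, we can write $v\cdot M\,v=\operatorname{tr}M+v\cdot M^\circ v$, and~\eqref{Transport} follows. The last statement is a consequence of $\nabla w=-\,w\,\nabla V/(d-1)$.
\end{proof}

\subsection{A weighted Bochner estimate}

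For a smooth function $\Psi$ and a compactly supported smooth vector field $Y$, two integrations by parts give Bochner's identity
\begin{equation}\label{Bochner}
\int_{\R^d}(\dv Y-\nabla\Psi\cdot Y)^2\,e^{-\Psi}dx=\int_{\R^d}\Big(\sum_{i,k}\partial_kY_i\,\partial_iY_k+Y\cdot\Hess\Psi\,Y\Big)e^{-\Psi}dx\,.
\end{equation}

\begin{lemma}\label{Lem:Bochner}
Assume that $V$ is convex. If $g\in C_c^\infty(\R^d)$, $X=w\,\nabla g$ and $h=\nabla^*X$, then $\T(v\cdot X)+h$ belongs to $\mathcal H_2$ and
\[
\|\T(v\cdot X)+h\|^2\le\frac{2\,(d+1)^2}{(d-1)\,(d+2)}\,\|h\|^2\le\frac92\,\|h\|^2\,.
\]
\end{lemma}

\begin{proof}
We have $h=-\,w\,A$ with $A:=\Delta g-\frac d{d-1}\,\nabla V\cdot\nabla g$. Let $\Psi:=\frac{d+1}{d-1}\,V$, so that $e^{-\Psi}dx=w^2\,d\pi$. Eliminating $\nabla V\cdot\nabla g$, we find
\[
\Delta g-\nabla\Psi\cdot\nabla g=\frac{(d+1)\,A-\Delta g}d\,.
\]
We apply~\eqref{Bochner} to $Y=\nabla g$ and use the convexity of $\Psi$. Since $|(\Hess g)^\circ|^2=|\Hess g|^2-(\Delta g)^2/d$, this gives
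\[
\int_{\R^d}|(\Hess g)^\circ|^2\,w^2\,d\pi\le\frac1{d^2}\int_{\R^d}\Big(\big((d+1)\,A-\Delta g\big)^2-d\,(\Delta g)^2\Big)\,w^2\,d\pi\,.
\]
For any real number $y$, the maximum of $\tau\mapsto(y-\tau)^2-d\,\tau^2$ is $d\,y^2/(d-1)$. The right-hand side is therefore at most $\frac{(d+1)^2}{d\,(d-1)}\,\|h\|^2$. We conclude with Lemma~\ref{Lem:Transport} and~\eqref{Moments}. The constant is decreasing in $d$ and equal to $9/2$ if $d=2$.
\end{proof}

\subsection{Conformal gradients are close to gradients}

To a vector field $U$ we associate the antisymmetric matrix $\beta$ and the vector field $\mathsf KU$ defined by
\[
\beta_{ij}:=\partial_iU_j-\partial_jU_i\,,\qquad(\mathsf KU)_j:=\sum_i\partial_i^*\beta_{ij}\,.
\]
The operator $\mathsf K$ is formally symmetric in $\mathrm L^2(\pi;\R^d)$ and vanishes on gradients. We first record two density results.

\begin{lemma}\label{Lem:Density}
Assume that $V$ is convex.
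\begin{enumerate}
\item[(a)] The functions $\nabla^*(w\,\nabla g)$ with $g\in C_c^\infty(\R^d)$ are dense in $\mathrm L^2_0(\pi)$.
\item[(b)] The fields $\mathsf KU$ with $U\in C_c^\infty(\R^d;\R^d)$ are dense in the kernel of $\Pg$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\phi\in\mathrm L^2(\pi)$ be orthogonal to all these functions. Then $\dv(w\,e^{-V}\nabla\phi)=0$ in the sense of distributions, so that $\phi$ is smooth. Testing with $\chi_R^2\,\phi$ gives
\[
\int_{\R^d}|\nabla(\chi_R\,\phi)|^2\,w\,d\pi=\int_{\R^d}|\nabla\chi_R|^2\,\phi^2\,w\,d\pi\,.
\]
A convex function $V$ such that $e^{-V}$ is integrable is bounded from below. Hence $w$ is bounded and the right-hand side tends to $0$ as $R\to+\infty$. This proves that $\phi$ is constant.

(b) The fields $\mathsf KU$ are orthogonal to gradients. Let $Z\in\mathrm L^2(\pi;\R^d)$ be orthogonal to the gradients and to all $\mathsf KU$. Then $\nabla^*Z=0$ and $\mathsf KZ=0$ in the sense of distributions. From $[\partial_j,\partial_i^*]=\partial_{ij}V$, we deduce that
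\[
\Lop Z+\Hess V\,Z=\mathsf KZ+\nabla(\nabla^*Z)=0\,,
\]
where $\Lop$ acts on each component. Thus $Z$ is smooth. Testing with $\chi_R^2\,Z$ and using convexity, we get
\[
\int_{\R^d}|\nabla(\chi_R\,Z)|^2\,d\pi\le\int_{\R^d}|\nabla\chi_R|^2\,|Z|^2\,d\pi\,.
\]
Letting $R\to+\infty$ shows that $Z$ is constant. The equation $\nabla^*Z=0$ now reads $Z\cdot\nabla V=0$. Since $e^{-V}$ is integrable, $Z=0$.
\end{proof}

\begin{lemma}\label{Lem:Angle}
Assume that $V$ is convex. If $g\in C_c^\infty(\R^d)$ and $X=w\,\nabla g$, then
\[
\|X-\Pg X\|\le\frac{\sqrt{d-1}}d\,\|X\|\le\frac12\,\|X\|\,.
\]
In particular, $\|X\|\le\frac2{\sqrt3}\,\|\Pg X\|$.
\end{lemma}

\begin{proof} Let $U\in C_c^\infty(\R^d;\R^d)$ and define $Y_j:=\sum_i\partial_i\beta_{ij}$, so that $\sum_i\partial_iV\,\beta_{ij}=(\mathsf KU+Y)_j$. The proof has two steps.

\smallskip\noindent$\bullet$ We have $\partial_iX_j=w\,\partial_{ij}g-\partial_iV\,X_j/(d-1)$. As $\beta$ is antisymmetric, an integration by parts gives
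\[
\langle X,\mathsf KU\rangle=\sum_{i,j}\int_{\R^d}\partial_iX_j\,\beta_{ij}\,d\pi=-\frac1{d-1}\,\langle X,\mathsf KU+Y\rangle\,,
\]
that is,
\begin{equation}\label{Angle1}
d\,\langle X,\mathsf KU\rangle=-\,\langle X,Y\rangle\,.
\end{equation}

\noindent$\bullet$ Let $b_{kij}:=\partial_k\beta_{ij}$ and $|b|^2:=\sum_{i,j,k}b_{kij}^2$. The definition of $\beta$ implies that $b_{kij}-b_{ikj}=-\,b_{jki}$. Squaring and summing, we obtain
\[
\sum_{i,j,k}b_{kij}\,b_{ikj}=\tfrac12\,|b|^2\,.
\]
We apply~\eqref{Bochner} with $\Psi=V$ to each column of $\beta$ and sum over the columns. By convexity,
\[
\|\mathsf KU\|^2\ge\frac12\int_{\R^d}|b|^2\,d\pi\,.
\]
On the other hand, $Y_j=\sum_{i\ne j}b_{iij}$ has $d-1$ terms, and each $b_{iij}=-\,b_{iji}$ appears twice in $|b|^2$. Hence $|Y|^2\le\frac{d-1}2\,|b|^2$ and $\|Y\|\le\sqrt{d-1}\,\|\mathsf KU\|$.

\smallskip Together with~\eqref{Angle1}, this shows that $|\langle X,\mathsf KU\rangle|\le\frac{\sqrt{d-1}}d\,\|X\|\,\|\mathsf KU\|$. The result follows from Lemma~\ref{Lem:Density}\,(b).
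\end{proof}

\subsection{A right inverse of the divergence}

\begin{proposition}\label{Prop:B}
Assume that $V$ is convex. There are bounded linear operators $\B:\mathrm L^2_0(\pi)\to\mathrm L^2(\pi;\R^d)$ and $\Rop:\mathrm L^2_0(\pi)\to\mathcal H_2$ such that, for any $h\in\mathrm L^2_0(\pi)$,
\begin{equation}\label{Weak}
-\,\langle\T f,v\cdot\B h\rangle=\langle f,\Rop h-h\rangle\quad\forall\,f\in C_c^\infty(\R^d\times\Sph)
\end{equation}
and
\begin{equation}\label{BoundsB}
\|\B h\|^2\le\frac43\,\langle h,\Lop^{-1}h\rangle\,,\qquad\|\Rop h\|^2\le\frac92\,\|h\|^2\,.
\end{equation}
\end{proposition}

\begin{proof}
If $X\in C_c^\infty(\R^d;\R^d)$ and $h=\nabla^*X$, then $X$ and $\nabla\Lop^{-1}h$ have the same scalar product with all gradients. Since $C_c^\infty(\R^d)$ is dense in $\mathrm H^1(\pi)$, this means that $\Pg X=\nabla\Lop^{-1}h$, and
\begin{equation}\label{Helmholtz}
\|\Pg X\|^2=\langle h,\Lop^{-1}h\rangle\le\|h\|^2/m\,.
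\end{equation}
For $X=w\,\nabla g$ with $g\in C_c^\infty(\R^d)$, we set $\B h:=X$ and $\Rop h:=\T(v\cdot X)+h$. Lemmas~\ref{Lem:Bochner} and~\ref{Lem:Angle} give~\eqref{BoundsB}, which also shows that $X$ is determined by $h$. Identity~\eqref{Weak} expresses the antisymmetry of $\T$. By Lemma~\ref{Lem:Density}\,(a), the operators $\B$ and $\Rop$ extend to $\mathrm L^2_0(\pi)$, and~\eqref{Weak} and~\eqref{BoundsB} pass to the limit.
\end{proof}

\section{Sharp rates for the microcanonical Langevin equation}\label{Sec:Rates}

Let $\G:=-\,\T+\gamma\,\S$. The isokinetic flow, the rotations of $v$ and the refreshments all preserve $\mu$, and nothing escapes to infinity in finite time because $|\dot x|=\sqrt d$. Equation~\eqref{Eqn} therefore defines a strongly continuous Markov semigroup $e^{t\G}$ on $\mathrm L^2(\mu)$, which preserves the mass. The coefficients are smooth and the speed is finite, so that $e^{t\G}$ maps $C_c^\infty(\R^d\times\Sph)$ into itself. This space is thus a core for $\G$. These facts do not require convexity.

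In both cases $\S$ is self-adjoint, $\S1=0$, $\S v=-\,v$ and $-\,\S\ge\mathrm{Id}-\Pi$. In particular,
\begin{equation}\label{Dissipation}
\langle f,\G f\rangle\le-\,\gamma\,\|f-\Pi f\|^2\,.
\end{equation}

\subsection{Hypocoercive estimates}

The next statement contains all the computations needed for the upper bounds. The projection $\Q$ selects the part of the density on which the twist acts.

\begin{proposition}\label{Prop:Twist}
Let $\B$ and $\Rop$ be bounded operators as in Proposition~\ref{Prop:B} which satisfy~\eqref{Weak}. Let $\Q$ be an orthogonal projection of $\mathrm L^2(\pi)$ with range in $\mathrm L^2_0(\pi)$. Assume that there are positive constants $a$, $b$ and $\Lambda$ such that
\begin{equation}\label{Hyp}
\|\B\Q h\|\le\frac a{\sqrt\Lambda}\,\|\Q h\|\,,\qquad\|\B\Q\nabla^*j\|\le a\,\|j\|\,,\qquad\|\Rop\Q h\|\le b\,\|\Q h\|
\end{equation}
for all $h\in\mathrm L^2(\pi)$ and $j\in C_c^\infty(\R^d;\R^d)$. Define
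\[
\kappa:=1+2\,a+b^2\,,\qquad\theta:=\frac1{\sqrt\kappa}\,,\qquad\lambda:=\frac{\gamma\,\Lambda}{(1+\theta)\,(\kappa\,\Lambda+a^2\,\gamma^2)}\,.
\]
Then, for any $f_0\in\mathrm L^2(\mu)$, the function $f(t)=e^{t\G}f_0$ satisfies
\begin{equation}\label{Twist}
\|f(t)\|^2\le\frac{1+\theta}{1-\theta}\left(e^{-2\lambda t}\,\|f_0\|^2+\sup_{0\le\tau\le t}\|(\mathrm{Id}-\Q)\,\Pi f(\tau)\|^2\right).
\end{equation}
\end{proposition}

\begin{proof}
We consider the functional
\[
\mathcal E[f]:=\frac12\,\|f\|^2+\varepsilon\,\langle f,v\cdot\B\Q\Pi f\rangle\qquad\mbox{with}\qquad\varepsilon:=\frac{2\,\gamma\,\Lambda}{\kappa\,\Lambda+a^2\,\gamma^2}\,.
\]
Let $h:=\Q\Pi f$ and $y:=\|f-\Pi f\|$, and let $f_2$ be the projection of $f$ onto $\mathcal H_2$. By orthogonality,
\[
\|j\|^2+\|f_2\|^2\le y^2\,,\qquad y^2+\|h\|^2=\|f\|^2-\|(\mathrm{Id}-\Q)\,\Pi f\|^2\,.
\]
The cross term of $\mathcal E$ is $\varepsilon\,\langle j,\B h\rangle$. Since $\varepsilon\,a/\sqrt\Lambda\le\theta$ and $\|j\|\,\|h\|\le\frac12\,\|f\|^2$, we have
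\begin{equation}\label{Equiv}
\frac{1-\theta}2\,\|f\|^2\le\mathcal E[f]\le\frac{1+\theta}2\,\|f\|^2\,.
\end{equation}
The derivative of $\mathcal E$ along the flow is the quadratic form
\[
\dot{\mathcal E}[f]:=\langle f,\G f\rangle+\varepsilon\,\langle\G f,v\cdot\B h\rangle+\varepsilon\,\langle j,\B\Q\Pi\,\G f\rangle\,.
\]
Let $f\in C_c^\infty(\R^d\times\Sph)$. By~\eqref{Weak} and $\S v=-\,v$,
\[
\langle\G f,v\cdot\B h\rangle=-\,\|h\|^2+\langle f_2,\Rop h\rangle-\gamma\,\langle j,\B h\rangle\le-\,\|h\|^2+M\,y\,\|h\|\,,
\]
where $M^2:=b^2+a^2\,\gamma^2/\Lambda$. By Lemma~\ref{Lem:Transport}, $\Pi\,\G f=\nabla^*j$, so that
\[
\langle j,\B\Q\Pi\,\G f\rangle\le a\,\|j\|^2\le a\,y^2\,.
\]
We collect these estimates and~\eqref{Dissipation}, and use $M\,y\,\|h\|\le\frac12\,\|h\|^2+\frac12\,M^2\,y^2$. Since $\gamma=\frac\varepsilon2\,(1+2\,a+M^2)$, we obtain
\[
\dot{\mathcal E}[f]\le-\frac\varepsilon2\,\big(y^2+\|h\|^2\big)\le-\,2\,\lambda\,\mathcal E[f]+\frac\varepsilon2\,\|(\mathrm{Id}-\Q)\,\Pi f\|^2\,,
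\]
where the last step uses~\eqref{Equiv} and $2\,\lambda=\varepsilon/(1+\theta)$.

Both sides are continuous for the graph norm of $\G$, so the inequality holds on the domain of $\G$. For $f_0$ in this domain, Gr\"onwall's lemma and~\eqref{Equiv} give~\eqref{Twist}. The general case follows by density.
\end{proof}

For $\Lambda>0$, let $\Q_\Lambda$ be the spectral projection of $\Lop$ associated with $[\Lambda,+\infty)$.

\begin{corollary}\label{Cor:Twist}
If $V$ is convex, then for any $\Lambda>0$ and $f_0\in\mathrm L^2(\mu)$,
\[
\|f(t)\|^2\le\frac94\left(\exp\Big(-\frac{2\,\gamma\,\Lambda\,t}{11\,\Lambda+2\,\gamma^2}\Big)\,\|f_0\|^2+\sup_{0\le\tau\le t}\|(\mathrm{Id}-\Q_\Lambda)\,\Pi f(\tau)\|^2\right).
\]
\end{corollary}

\begin{proof}
We check~\eqref{Hyp} with $\Q=\Q_\Lambda$, $a=2/\sqrt3$ and $b^2=9/2$. The first and the third inequalities follow from~\eqref{BoundsB}. For the second one, $\Q_\Lambda$ commutes with $\Lop$, so that by~\eqref{BoundsB} and~\eqref{Helmholtz},
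\[
\|\B\Q_\Lambda\nabla^*j\|^2\le\frac43\,\langle\nabla^*j,\Lop^{-1}\nabla^*j\rangle=\frac43\,\|\Pg j\|^2\le\frac43\,\|j\|^2\,.
\]
These values give $7.8<\kappa<7.81$ and $\theta<0.359$. Hence $\frac{1+\theta}{1-\theta}<\frac94$, $(1+\theta)\,\kappa<11$ and $(1+\theta)\,a^2<2$.
\end{proof}

The lower bounds rely on the fact that the slowest mode of $\Lop$ can only be moved by the flux.

\begin{lemma}\label{Lem:Lower}
Take any schedule, and let $N(t)$ be the norm of the solution operator of~\eqref{Eqn} between the times $0$ and $t$, acting on the functions of $\mathrm L^2(\mu)$ with zero average. Then
\[
N(t)\ge1-\sqrt m\,\min\left\{t\,,\Big(\int_0^t\frac{d\tau}{2\,\gamma(\tau)}\Big)^{1/2}\right\}.
\]
\end{lemma}

\begin{proof}
Let $g$ be the sum of a constant and a function in $C_c^\infty(\R^d)$, with zero average and $\|g\|=1$. Let $f$ be the solution with initial datum $g$. Then $\frac d{dt}\langle f,g\rangle=\langle j,\nabla g\rangle$, so that
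\[
N(t)\ge\langle f(t),g\rangle\ge1-\|\nabla g\|\int_0^t\|j(\tau)\|\,d\tau\,.
\]
By~\eqref{Dissipation}, we have $\|j\|\le1$ and $\int_0^t2\,\gamma\,\|j\|^2\,d\tau\le1$. We apply the Cauchy--Schwarz inequality and take the infimum of $\|\nabla g\|$, which is $\sqrt m$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Main}}

We apply Corollary~\ref{Cor:Twist} to $f=F-1$ with $\Lambda=m$. The operator $\mathrm{Id}-\Q_m$ is the projection onto the constants and $f(\tau)$ has zero average, so the supremum vanishes. This proves~\eqref{Decay}. As a consequence,
\[
\trel(\gamma)\le\Big(\frac{11}\gamma+\frac{2\,\gamma}m\Big)\log3\le\frac{13}\gamma+\frac{3\,\gamma}m\,.
\]
If $N(t)\le1/2$, Lemma~\ref{Lem:Lower} shows that $\sqrt m\,t\ge1/2$ and $m\,t/(2\,\gamma)\ge1/4$. This completes the proof of~\eqref{Trel}.

Finally, assume that $Jx\cdot\nabla V(x)=0$ for some antisymmetric matrix $J\ne0$. Let $X:=w\,Jx$ and $f:=v\cdot X$. This function is in $\mathrm L^2(\mu)$, because $w$ is bounded and $\pi$ has a finite second moment. We have $\nabla^*X=0$ and $\mathsf DX=w\,J$, so that $\T f=0$ by~\eqref{Transport}, while $\S f=-\,f$. Approximating $f$ by $\chi_R\,f$, we see that $f$ is in the domain of $\G$ and $\G f=-\,\gamma\,f$. Hence $N(t)\ge e^{-\gamma t}$ and $\trel(\gamma)\ge(\log2)/\gamma$.\qed

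\subsection{Proof of Theorem~\ref{Thm:Far}}

We start with (i), which is proved in three steps.

\smallskip\noindent$\bullet$ \emph{A large density has a small low-frequency part.} By Gross' theorem~\cite{Gross,BGL}, inequality~\eqref{LSI} implies that $e^{-t\Lop}$ is a contraction from $\mathrm L^p(\pi)$ to $\mathrm L^q(\pi)$ if $1<p\le q$ and $q-1\le e^{2\rho t}\,(p-1)$. Take $p=3/2$, $q=2$ and $e^{2\rho t}=2$. For any probability density $F$, the spectral theorem and H\"older's inequality give
\begin{equation}\label{Low}
\|(\mathrm{Id}-\Q_\Lambda)\,\Pi F\|\le e^{\Lambda t}\,\|e^{-t\Lop}\,\Pi F\|\le2^{\Lambda/(2\rho)}\,\|F\|_{\mathrm L^{3/2}(\mu)}\le2^{\Lambda/(2\rho)}\,\|F\|^{2/3}\,.
\end{equation}

\noindent$\bullet$ \emph{One stage.} Let $r\ge26$ and $F_0\in\mathcal D_r$. We choose
\[
\Lambda=\frac{\rho\,r}4\,,\qquad\gamma=\sqrt{\rho\,r}\,,\qquad t=2\,\sqrt{\frac r\rho}\,,
\]
so that $\gamma\,\Lambda/(11\,\Lambda+2\,\gamma^2)=\gamma/19$. The solution stays in $\mathcal D_r$. By Corollary~\ref{Cor:Twist}, applied to $F$ itself, and by~\eqref{Low},
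\[
\|F(t)\|^2\le\frac94\left(e^{15\,r/19}+2^{r/4}\,e^{2\,r/3}\right)\le\frac92\,e^{0.84\,r}\le e^{0.9\,r}\,.
\]
This stage therefore maps $\mathcal D_r$ into $\mathcal D_{0.9\,r}$.

\smallskip\noindent$\bullet$ \emph{The schedule.} Let $r_k:=(0.9)^k\,s$. For $k=0,1,\dots$ and as long as $r_k\ge26$, we use the intensity $\sqrt{\rho\,r_k}$ during a time $2\sqrt{r_k/\rho}$. The total duration is at most
\[
\frac2{1-\sqrt{0.9}}\,\sqrt{\frac s\rho}\le39\,\sqrt{\frac s\rho}\,.
\]
At the end of these stages, $\|F-1\|\le e^{13}$. From then on we take $\gamma=2\sqrt m$. By~\eqref{Decay}, after an additional time $\tau$ we have $\|F-1\|\le e^{14-\sqrt m\,\tau/10}$. This proves (i).

\medskip To prove (ii), we bound from below the integrals of $\gamma$ and of $1/\gamma$ on $(0,t)$.

Since $\Pi$ preserves positivity, Duhamel's formula shows that
\[
F(t)\ge\exp\Big(-\int_0^t\gamma\,d\tau\Big)\,e^{-t\T}F_0\,,
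\]
and $e^{-t\T}$ is an isometry. Let $F_0$ be the normalized indicator function of a set of measure $e^{-s}$, so that $\|F_0\|^2=e^s$. By assumption, $\|F(t)\|^2\le1+1/36$. It follows that
\[
\int_0^t\gamma\,d\tau\ge\frac s2-\frac1{72}\ge\frac s3\,.
\]

Next, let $g\ge0$ be such that $\|g\|=1$, and let $\bar g\le1$ be its average. The density $(1+g)/(1+\bar g)$ has a norm at most $2$, so it belongs to $\mathcal D_s$. By linearity, the solution with initial datum $g-\bar g$ has a norm at most $1/3$ at time $t$. Splitting a general function into its positive and negative parts, we get $N(t)\le\sqrt2/3<1/2$. Lemma~\ref{Lem:Lower} then gives
\[
\int_0^t\frac{d\tau}\gamma\ge\frac1{2\,m}\,.
\]
By the Cauchy--Schwarz inequality, $t^2\ge\int_0^t\gamma\,d\tau\int_0^t\gamma^{-1}\,d\tau\ge s/(6\,m)$.\qed

\subsection{Non-convex potentials}

The operator $\B$ behaves well under bounded perturbations of the potential. This covers potentials with several wells.

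\begin{corollary}\label{Cor:Pert}
Let $d\pi_0=e^{-V_0}dx$ be a log-concave target with spectral gap $m_0$. Let $d\pi=e^{-V}dx$ be a probability measure with $V=V_0+W$, where $W$ is smooth, $\omega:=\sup W-\inf W<\infty$ and $\ell:=\sup|\nabla W|<\infty$. Then any solution of~\eqref{Eqn} with an initial datum $F_0\in\mathrm L^2(\mu)$ of mass one satisfies
\[
\|F(t)-1\|\le\frac32\,\exp\left(-\frac{e^{-\omega}\,\gamma\,m_0\,t}{17\,m_0+30\,\ell^2+2\,\gamma^2}\right)\|F_0-1\|\quad\forall\,t\ge0\,.
\]
\end{corollary}

\begin{proof}
We use the index $0$ for the objects associated with $V_0$. If $X=e^W X_0$, then
\[
\nabla^*X=e^W\,\nabla_0^*X_0\,,\qquad\mathsf DX=e^W\Big(\mathsf D_0X_0+\frac d{d-1}\,X_0\otimes\nabla W\Big).
\]
For $h\in\mathrm L^2_0(\pi)$, the function $h_0:=e^{-W}h$ is in $\mathrm L^2_0(\pi_0)$, and we define
\[
\B h:=e^W\,\B_0h_0\,,\qquad\Rop h:=e^W\Big(\Rop_0h_0+\frac d{d-1}\,v\cdot(\B_0h_0\otimes\nabla W)^\circ\,v\Big).
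\]
By~\eqref{Transport}, identity~\eqref{Weak} holds when $h_0$ is in the dense set of Lemma~\ref{Lem:Density}\,(a). It extends to all $h$ by continuity.

Multiplication by $e^{-W}$ from $\mathrm L^2(\pi)$ to $\mathrm L^2(\pi_0)$ and multiplication by $e^W$ in the opposite direction have norms whose product is at most $e^{\omega/2}$. Moreover, $e^{-W}\nabla^*j=\nabla_0^*(e^{-W}j)$. Let $\Q$ be the projection onto $\mathrm L^2_0(\pi)$. Using~\eqref{Moments},~\eqref{BoundsB},~\eqref{Helmholtz} and $d/(d-1)\le2$, we find that~\eqref{Hyp} holds with
\[
\Lambda=m_0\,,\qquad a^2=\frac43\,e^\omega\,,\qquad b^2=e^\omega\Big(9+\frac{64\,\ell^2}{3\,m_0}\Big).
\]
Here again $\theta<0.359$, and the result follows from Proposition~\ref{Prop:Twist}.
\end{proof}

\subsection{Concluding remarks}\label{Sec:Conclusion}

The weight in~\eqref{Conformal} cannot be dropped from the argument. Take $V(x)=\frac12\sum_i\alpha_i\,x_i^2$, up to a constant, with $\alpha_1=1\le\alpha_i$. For $h=x_1$, the gradient solution of $\nabla^*X=h$ is $X=e_1$. The function $\T v_1+x_1$ then has the orthogonal component $\alpha_2\,x_2\,v_1\,v_2/(d-1)$, whose squared norm is of order $\alpha_2/d^2$. With gradients, the constant $b$ in~\eqref{Hyp} would thus blow up with the condition number, although $m=1$.

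For kinetic Langevin dynamics, hypercontractivity~\cite{LiLu} gives a time which is logarithmic in $s$. No such bound holds for~\eqref{Eqn}, because the speed is finite. Let $\pi$ be the standard Gaussian measure and let $F_0$ be the normalized indicator function of $\{x_1>R\}$, where $R$ is chosen such that $\|F_0\|^2=e^s$. Then $R\sim\sqrt{2\,s}$ as $s\to+\infty$. As long as $\sqrt d\,t\le R$, the solution vanishes on $\{x_1<0\}$, for any schedule and for both choices of $\S$. The growth $\sqrt s$ in Theorem~\ref{Thm:Far}\,(i) is therefore optimal in any fixed dimension.

In the diffusive case this lower bound is only of order $\sqrt{s/d}$, and we do not know the optimal dependence on $s$ when $d$ is large. Our results are also limited to continuous time. The cost of a discretization depends on the smoothness of $V$ and is not considered here.

\begin{thebibliography}{99}\small

\bibitem{AAMN} D.~Albritton, S.~Armstrong, J.-C.~Mourrat and M.~Novack, \emph{Variational methods for the kinetic Fokker--Planck equation}, Anal. PDE 17 (2024), 1953--2010.

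\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{Bobkov} S.~G.~Bobkov, \emph{Isoperimetric and analytic inequalities for log-concave probability measures}, Ann. Probab. 27 (1999), 1903--1921.

\bibitem{BDMMS} E.~Bouin, J.~Dolbeault, S.~Mischler, C.~Mouhot and C.~Schmeiser, \emph{Hypocoercivity without confinement}, Pure Appl. Anal. 2 (2020), 203--232.

\bibitem{CLW} Y.~Cao, J.~Lu and L.~Wang, \emph{On explicit $L^2$-convergence rate estimate for underdamped Langevin dynamics}, Arch. Ration. Mech. Anal. 247 (2023), no.~90.

\bibitem{DM} C.~P.~Dettmann and G.~P.~Morriss, \emph{Hamiltonian formulation of the Gaussian isokinetic thermostat}, Phys. Rev. E 54 (1996), 2495--2500.

\bibitem{DKMS} J.~Dolbeault, A.~Klar, C.~Mouhot and C.~Schmeiser, \emph{Exponential rate of convergence to equilibrium for a model describing fiber lay-down processes}, Appl. Math. Res. Express (2013), 165--175.

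\bibitem{DL} J.~Dolbeault and X.~Li, \emph{$\varphi$-entropies: convexity, coercivity and hypocoercivity for Fokker--Planck and kinetic Fokker--Planck equations}, Math. Models Methods Appl. Sci. 28 (2018), 2637--2666.

\bibitem{DMS} J.~Dolbeault, C.~Mouhot and C.~Schmeiser, \emph{Hypocoercivity for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. 367 (2015), 3807--3828.

\bibitem{EL} A.~Eberle and F.~L\"orler, \emph{Non-reversible lifts of reversible diffusion processes and relaxation times}, Probab. Theory Related Fields (2024).

\bibitem{EHFML} D.~J.~Evans, W.~G.~Hoover, B.~H.~Failor, B.~Moran and A.~J.~C.~Ladd, \emph{Nonequilibrium molecular dynamics via Gauss's principle of least constraint}, Phys. Rev. A 28 (1983), 1016--1021.

\bibitem{FLL} Z.~Fan, B.~Li and J.~Lu, \emph{Sharp hypocoercive convergence estimates for underdamped Langevin dynamics via the modified $L^2$ method}, preprint (2026).

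\bibitem{Gross} L.~Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. 97 (1975), 1061--1083.

\bibitem{GS} M.~Grothaus and P.~Stilgenbauer, \emph{Hypocoercivity for Kolmogorov backward evolution equations and applications}, J. Funct. Anal. 267 (2014), 3515--3556.

\bibitem{Helffer} B.~Helffer, \emph{Semiclassical Analysis, Witten Laplacians, and Statistical Mechanics}, World Scientific, 2002.

\bibitem{Herau} F.~H\'erau, \emph{Hypocoercivity and exponential time decay for the linear inhomogeneous relaxation Boltzmann equation}, Asymptot. Anal. 46 (2006), 349--359.

\bibitem{Klartag} B.~Klartag, \emph{Logarithmic bounds for isoperimetry and slices of convex sets}, Ars Inven. Anal. (2023), no.~4.

\bibitem{LiLu} B.~Li and J.~Lu, \emph{Space-time log-Sobolev inequality and hypocoercive hypercontractivity for underdamped Langevin dynamics}, arXiv:2605.25083.

\bibitem{Lu} J.~Lu, \emph{A sharp hypocoercive entropy decay estimate for underdamped Langevin dynamics}, arXiv:2605.01933.

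\bibitem{LW} J.~Lu and L.~Wang, \emph{On explicit $L^2$-convergence rate estimate for piecewise deterministic Markov processes in MCMC algorithms}, Ann. Appl. Probab. 32 (2022), 1333--1361.

\bibitem{MMT} P.~Minary, G.~J.~Martyna and M.~E.~Tuckerman, \emph{Algorithms and novel applications based on the isokinetic ensemble.~I}, J. Chem. Phys. 118 (2003), 2510--2526.

\bibitem{MW} P.~Monmarch\'e and L.~Wang, \emph{On the entropic convergence for piecewise deterministic samplers: speedup and obstruction}, arXiv:2606.26086.

\bibitem{Nash} J.~Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\bibitem{RDSS} J.~Robnik, G.~B.~De~Luca, E.~Silverstein and U.~Seljak, \emph{Microcanonical Hamiltonian Monte Carlo}, J. Mach. Learn. Res. 24 (2023).

\bibitem{RS} J.~Robnik and U.~Seljak, \emph{Fluctuation without dissipation: microcanonical Langevin Monte Carlo}, arXiv:2303.18221.

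\bibitem{VSG} G.~Ver~Steeg and A.~Galstyan, \emph{Hamiltonian dynamics with non-Newtonian momentum for rapid sampling}, Adv. Neural Inf. Process. Syst. 34 (2021).

\bibitem{Villani} C.~Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. 202 (2009), no.~950.

\bibitem{Wang} F.-Y.~Wang, \emph{Functional inequalities for empty essential spectrum}, J. Funct. Anal. 170 (2000), 219--245.

\end{thebibliography}

\end{document}
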